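\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rQ}{\mathrm{Q}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sym}{\mathop{\mathrm{Sym}}\nolimits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Symmetry groups of 27-vertex triangulations]{A short proof of Gaifullin's theorem on symmetry groups of 27-vertex triangulations of manifolds like the octonionic projective plane}
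\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Minimal triangulation, octonionic projective plane, complementarity, Smith theory, Lefschetz number, symmetry group}
\subjclass[2020]{57Q15, 05E45, 55M35}

\begin{document}

\begin{abstract}
Gaifullin proved that the symmetry group of a $27$-vertex homology $16$-manifold that is not a homology sphere belongs to an explicit list of $26$ permutation groups. His proof depends on a computer search, on the classification of low-dimensional pseudomanifolds with complementarity, and on theorems of Suzuki and Higman about finite groups. We give a short proof that needs none of these. The computer search is replaced by the calculation of one Lefschetz number, no explicit triangulation is used, and the group theory stays at the level of the Sylow theorems.
\end{abstract}

\maketitle

\section{Introduction}

We write $\rC_n$, $\rS_n$, and $\rA_n$ for the cyclic, symmetric, and alternating groups, $\rD_n$ for the dihedral group of order~$2n$, $\rQ_8$ for the quaternion group, and $3^{1+2}_{\pm}$ for the two non-abelian groups of order~$27$.

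Brehm and K\"uhnel~\cite{BrKu87} proved that a combinatorial $d$-manifold other than the sphere needs at least $3d/2+3$ vertices. If the bound is attained, then $d\in\{2,4,8,16\}$ and the manifold is like a projective plane in the sense of Eells and Kuiper~\cite{EeKu62}; in particular, it is not a homology sphere. In the first three dimensions the bound is attained by the $6$-vertex~$\RP^2$, by K\"uhnel's~$\CP^2_9$~\cite{KuBa83}, and by the complexes of~\cite{BrKu92,Gai23}. Examples in dimension~$16$ were found by Gaifullin~\cite{Gai22}, who then restricted their possible symmetries as follows.

\begin{theorem}[Gaifullin~\cite{Gai24}]\label{thm_main}
Let $K$ be a $\Z$-homology $16$-manifold with $27$ vertices and $H_*(K;\Z)\not\cong H_*(S^{16};\Z)$. Then, up to conjugation in~$\rS_{27}$, its symmetry group $\Sym(K)$ appears in Table~\ref{table_main}. In particular, this holds for every $27$-vertex combinatorial $16$-manifold not homeomorphic to~$S^{16}$.
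\end{theorem}

\begin{table}[ht]
\caption{The $26$ permutation groups, numbered as in~\cite{Gai24}}\label{table_main}
\small
\begin{tabular}{|r|c|l||r|c|l|}
\hline
No. & Group & Orbit lengths & No. & Group & Orbit lengths\\
\hline
1 & $\rC_3^3\rtimes\rC_{13}$ & 27 & 14 & $\rC_3^2$ & 9, 9, 9\\
2 & $\rC_3^3$ & 27 & 15 & $\rC_9$ & 9, 9, 9\\
3 & $3^{1+2}_+$ & 27 & 16 & $\rC_2^3$ & 8, 8, 8, 1, 1, 1\\
4 & $3^{1+2}_-$ & 27 & 17 & $\rD_4$ & 8, 8, 8, 1, 1, 1\\
5 & $\rC_{13}\rtimes\rC_4$ & 13, 13, 1 & 18 & $\rD_4$ & 8, 8, 4, 4, 2, 1\\
6 & $\rC_3^2\rtimes\rC_4$ & 9, 9, 9 & 19 & $\rQ_8$ & 8, 8, 8, 1, 1, 1\\
7 & $\rD_{13}$ & 13, 13, 1 & 20 & $\rS_3$ & 6, 6, 6, 3, 3, 3\\
8 & $\rD_{11}$ & 11, 11, 2, 2, 1 & 21 & $\rC_2^2$ & 4, 4, 4, 4, 4, 4, 1, 1, 1\\
9 & $\rC_3^2\rtimes\rC_2$ & 9, 9, 9 & 22 & $\rC_2^2$ & 4, 4, 4, 4, 4, 2, 2, 2, 1\\
10 & $\rD_9$ & 9, 9, 9 & 23 & $\rC_4$ & 4, 4, 4, 4, 4, 4, 1, 1, 1\\
11 & $\rC_{13}$ & 13, 13, 1 & 24 & $\rC_3$ & free action\\
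12 & $\rA_4$ & 12, 12, 3 & 25 & $\rC_2$ & three fixed points\\
13 & $\rC_{11}$ & 11, 11, 1, 1, 1, 1, 1 & 26 & $1$ & \\
\hline
\end{tabular}
\end{table}

\begin{remark}
In each semidirect product in the table, the second factor acts freely on the non-identity elements of the first. This determines the group, because the subgroups $\rC_{13}\subset\mathrm{GL}(3,\F_3)$ form one conjugacy class, as do the subgroups $\rC_4\subset\mathrm{GL}(2,\F_3)$. The group in row~9 is denoted by $\rC_3\rtimes\rS_3$ in~\cite{Gai24}. In row~18 the stabilizers for the orbits of lengths $4$, $4$, $2$ are two non-conjugate non-central subgroups of order~$2$ and the subgroup~$\rC_4$. In row~22 the three orbits of length~$2$ have three different stabilizers.
\end{remark}

To our knowledge, the proof in~\cite{Gai24} is the only one available. It excludes the subgroups $\rC_8$ and $\rC_2\times\rC_4$ by a three-hour computer search. It identifies fixed point complexes by means of the classification results of Datta and Bagchi~\cite{Dat98,BaDa04}, Bredon's theorem on cohomology projective spaces, and Adams' Hopf invariant theorem, and then works with the list of simplices of~$\CP^2_9$. Its algebraic part uses theorems of Suzuki and Higman and classification results for groups of orders up to~$351$.

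The purpose of this paper is to prove Theorem~\ref{thm_main} without these tools. We keep two inputs of the original proof: the complementarity theorem of Arnoux and Marin, and Smith's theorem on fixed point sets in homology manifolds. Everything else that we quote is textbook material.

Two observations account for most of the simplification. First, duality alone gives the dimension, the neighborliness, and the cohomology of the connected fixed point complexes that we meet (Lemma~\ref{lem_plane}), and nothing more about them is needed. Second, the Lefschetz formula, applied to the fixed point complex of a subgroup of prime order, excludes each of $\rC_8$, $\rC_2\times\rC_4$, $\rC_{27}$, $\rC_3\times\rC_9$, and~$\rC_6$ in a few lines. For the first two groups we combine it with a lemma of Bredon on involutions, whose short proof is included.

\begin{remark}
The division of the proof into three steps, and the idea of applying Smith theory and complementarity together to fixed point complexes, are Gaifullin's. Proposition~\ref{propos_odd} merges vertex counts that he carries out for individual primes, and includes his argument for $p=17$. Section~\ref{section_PSU} is a shortened form of his exclusion of~$\PSU(3,2)$. It uses the same facets, but the link of one triangle replaces the coordinate and sign calculations.
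\end{remark}

Sections~\ref{section_complexes} and~\ref{section_transform} collect the facts on complexes and group actions. Section~\ref{section_scheme} reduces the theorem to three propositions, whose proofs occupy Sections~\ref{section_prop}--\ref{section_PSU}.

\section{Preliminaries on simplicial complexes}\label{section_complexes}

\subsection{Homology manifolds}

A \textit{complex} $L$ on a finite set~$V$ is a non-empty family of subsets of~$V$, called simplices, that is closed under taking subsets. We do not require every singleton to be a simplex. Maximal simplices are called \textit{facets}, and $L[W]$ is the subcomplex of simplices contained in $W\subset V$. The complex is \textit{$k$-neighborly} if all $k$-element subsets of~$V$ are simplices.

Let $R$ be $\Z$ or~$\F_p$. We call $L$ an \textit{$R$-homology $d$-manifold} if its facets have dimension~$d$ and the link of every non-empty non-maximal simplex~$\sigma$ has the $R$-homology of~$S^{d-|\sigma|}$. For $d>0$, every $(d-1)$-simplex then lies in exactly two facets, so a full simplex of positive dimension is not a homology manifold. If $L$ is connected, the sum of all facets is its only non-zero $d$-cycle modulo~$2$. We call $L$ \textit{orientable} if $H_d(C;R)\cong R$ for each component~$C$. This is automatic for $R=\F_2$, and for $R=\Z$ it holds whenever $H^1(L;\F_2)=0$.

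Orientable homology manifolds satisfy Poincar\'e--Lefschetz duality, see~\cite[Chapter~8]{Mun84} and~\cite{Bor60}. The complement of a non-empty closed simplex~$\sigma$ deformation retracts onto $L[V\setminus\sigma]$, so duality gives
\begin{equation}\label{eq_dual}
\widetilde H^j(L;R)\cong H^j(L,\sigma;R)\cong H_{d-j}\bigl(L[V\setminus\sigma];R\bigr).
\end{equation}

\subsection{Complementarity}

A complex on~$V$ \textit{satisfies complementarity} if it contains exactly one set from each pair $\{W,V\setminus W\}$.

\begin{theorem}[Arnoux--Marin~{\cite[\S\,20]{ArMa91}}]\label{thm_AM}
Let $m>0$ be even. A complex with $3m+3$ vertices that has a class $a\in H^m(\,\cdot\,;\F_2)$ with $a^2\ne0$ and $a^3=0$ satisfies complementarity.
\end{theorem}

The next proposition is known. We deduce it from~\eqref{eq_dual} by removing a facet, in the spirit of~\cite{BrKu87}.

\begin{propos}\label{propos_K}
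A complex $K$ as in Theorem~\ref{thm_main} is connected, orientable, and $9$-neighborly, and satisfies complementarity. It does not contain the boundary of a $17$-simplex.
\end{propos}

\begin{proof}
Let $V$ be the vertex set and $\sigma$ a facet. The complex $M=K[V\setminus\sigma]$ has ten vertices. So its homology vanishes in degrees above~$8$, and also in degree~$8$ unless $M$ is the boundary of a $9$-simplex. By~\eqref{eq_dual} we have $\widetilde H^j(K;\F_2)=0$ for $j<8$. Hence $K$ is connected and orientable.

If $M$ were not the boundary of a $9$-simplex, \eqref{eq_dual} would give $\widetilde H^j(K;\Z)=0$ for $j\le8$. Then $\widetilde H_j(K;\Z)$ would vanish for $j\le7$ by universal coefficients and for $8\le j\le15$ by duality, contrary to the hypothesis. Thus $M$ is an $8$-sphere and $H^8(K;\F_2)\cong\F_2$. The generator has non-zero square by duality, so Theorem~\ref{thm_AM} applies. No simplex has $18$ vertices, and therefore every $9$-element set is a simplex. Finally, the boundary of a $17$-simplex would be a non-zero $16$-cycle modulo~$2$ that misses some vertices.
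\end{proof}

\begin{defin}
An \textit{$\F_p$-plane} is a complex on a set of at least three elements that satisfies complementarity and is a connected orientable $\F_p$-homology manifold.
\end{defin}

For combinatorial manifolds, the vertex count in the following lemma is due to Datta, see~\cite[Proposition~3]{BaDa04}.

\begin{lem}\label{lem_plane}
Let $L$ be an $\F_p$-plane on a set~$V$. There is an integer $m\ge1$ such that $|V|=3m+3$, $\dim L=2m$, the complex $L$ is $(m+1)$-neighborly, and
$$
H^*(L;\F_p)\cong\F_p[a]/(a^3),\qquad\deg a=m.
$$
\end{lem}

We call $m$ the \textit{degree} of~$L$.

\begin{proof}
Put $d=\dim L$, take a facet~$\sigma$, and let $W=V\setminus\sigma$. By complementarity $W$ is not a simplex, but all its proper subsets are. If $|W|=1$, then $L$ is the full simplex~$\sigma$ of positive dimension, which is impossible. So $L[W]$ is a sphere of dimension $m=|W|-2\ge0$. By~\eqref{eq_dual}, $H^*(L;\F_p)$ has a basis of three elements, of degrees $0$, $d-m$, and~$d$. Poincar\'e duality forces $d=2m$, and $m\ge1$ since $L$ is connected. Duality also shows that the middle class has non-zero square. Finally, $|V|=(2m+1)+(m+2)$, and the complement of an $(m+1)$-element set is too large to be a simplex.
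\end{proof}

\section{Preliminaries on transformation groups}\label{section_transform}

Let a finite group $H$ act on~$V$ preserving a complex~$L$. The \textit{fixed point complex} $L^H$ is the complex on the set of orbits~$V/H$ whose simplices are the sets of orbits with union in~$L$. Sending each of its vertices to the barycentre of the corresponding orbit identifies it with the fixed point set of~$H$ in the geometric realization of~$L$. It is immediate that $L^H$ inherits complementarity from~$L$, and that $L^H=(L^N)^{H/N}$ for a normal subgroup~$N$. We abbreviate $L^{\langle h\rangle}$ to~$L^h$.

\begin{theorem}[Smith~\cite{Smi39}, see also~{\cite[Chapter~V]{Bor60}}]\label{thm_Smith}
If a finite $p$-group $H$ acts simplicially on an orientable $\F_p$-homology manifold~$L$, then each component of~$L^H$ is an orientable $\F_p$-homology manifold.
\end{theorem}

We also use the Lefschetz formula for a simplicial automorphism~$h$,
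$$
\chi(L^h)=\sum_j(-1)^j\operatorname{tr}\bigl(h^*\,|\,H^j(L;\Q)\bigr),
$$
which is the Hopf trace formula for the barycentric subdivision. Let $\Z_{(p)}$ be the ring of rational numbers with denominators prime to~$p$.

\begin{lem}\label{lem_Lef}
Let $L$ be an $\F_p$-plane of even degree~$m$. Then $H^*(L;\Z_{(p)})\cong\Z_{(p)}[a]/(a^3)$, where $a$ reduces modulo~$p$ to a generator of $H^m(L;\F_p)$. Every automorphism $h$ of~$L$ satisfies
$$
h^*a=\varepsilon a,\qquad h^*(a^2)=a^2,\qquad\chi(L^h)=2+\varepsilon
$$
for some $\varepsilon=\pm1$.
\end{lem}

\begin{proof}
Any $p$-torsion in $H^*(L;\Z)$ would contribute to $H^*(L;\F_p)$ in two consecutive degrees, so there is none. The first assertion now follows from Lemma~\ref{lem_plane} by universal coefficients. Since $h$ has finite order, it multiplies $a$ by a sign. It remains to apply the Lefschetz formula.
\end{proof}

The following is a special case of a theorem of Bredon, see~\cite[Section~VII.7]{Bre72}.

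\begin{lem}\label{lem_inv}
Let $L$ be an $\F_2$-plane of degree~$m$ and $t$ an automorphism of~$L$ with $t^2=1$. Then the generator $a$ of $H^m(L;\F_2)$ has non-zero restriction to~$L^t$.
\end{lem}

\begin{proof}
Pass to the second barycentric subdivision. There the union of all closed simplices meeting~$L^t$ deformation retracts onto~$L^t$. If $a$ restricts to zero, it is therefore represented by a cocycle~$c$ that vanishes on this union. Order the vertices so that $t$ reverses the order of the non-fixed ones. The value of $a\smile t^*a$ on the fundamental class is
$$
\sum c(v_0,\ldots,v_m)\,c(tv_m,\ldots,tv_{2m}),
$$
summed over all facets $v_0<\cdots<v_{2m}$. The facets meeting~$L^t$ contribute zero. The others are exchanged in pairs by~$t$, since an invariant facet has a fixed barycentre. The partner of $v_0<\cdots<v_{2m}$ is $tv_{2m}<\cdots<tv_0$, and it gives the same summand. So the sum vanishes, whereas $a\smile t^*a=a^2\ne0$.
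\end{proof}

\section{Scheme of proof of Theorem~\ref{thm_main}}\label{section_scheme}

The theorem is the combination of the next three propositions. In the first and the third, $K$ is as in Theorem~\ref{thm_main}.

\begin{propos}\label{propos_prop}
The permutation group $G=\Sym(K)$ has the following properties.
\begin{itemize}
\item[(a)] Every non-identity element has one of the cycle types
$$
2^{12}\,1^3,\qquad 4^6\,1^3,\qquad 3^9,\qquad 9^3,\qquad 11^2\,1^5,\qquad 13^2\,1^1.
$$
\item[(b)] No subgroup is isomorphic to $\rC_2\times\rC_4$ or $\rC_3\times\rC_9$.
\item[(c)] The normalizer of a subgroup of order~$11$ preserves each of the two long orbits of that subgroup.
\end{itemize}
\end{propos}

Let $\Gamma\subset\rS_{27}$ be the group $\rC_3^2\rtimes\rQ_8\cong\PSU(3,2)$, with $\rQ_8$ acting freely on $\rC_3^2\setminus\{1\}$, in its action on three copies of the set of cosets of~$\rQ_8$.

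\begin{propos}\label{propos_group}
A subgroup $G\subset\rS_{27}$ with properties \textup{(a)--(c)} is conjugate to a group from Table~\ref{table_main} or to~$\Gamma$.
\end{propos}

\begin{propos}\label{propos_PSU}
The group $\Sym(K)$ is not conjugate to~$\Gamma$.
\end{propos}

\section{Proof of Proposition~\ref{propos_prop}}\label{section_prop}

Let $V$ be the vertex set of~$K$ and $G=\Sym(K)$. By Proposition~\ref{propos_K}, $K$ is an $\F_p$-plane of degree~$8$ for every prime~$p$. Theorem~\ref{thm_Smith} and Lemma~\ref{lem_plane} give the following principle.
\begin{itemize}
\item[$(*)$] If a $p$-subgroup $H\subset G$ has $r\ge3$ orbits in~$V$ and $K^H$ is connected, then $K^H$ is an $\F_p$-plane of degree~$m$, where $r=3m+3$.
\end{itemize}
If all non-identity elements of a subgroup $H\subset\rS_{27}$ fix exactly $f$ points, then the orbit-counting formula reads
\begin{equation}\label{eq_orbits}
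r=f+\frac{27-f}{|H|}.
\end{equation}

\subsection{Subgroups of order $2^k$}

\begin{propos}\label{propos_2}
Let $H\subset G$ have order $2$, $4$, or~$8$. Then every non-identity element of~$H$ fixes exactly three vertices, and $K^H$ is an $\F_2$-plane of degree $8/|H|$.
\end{propos}

\begin{proof}
Since $27$ is odd, $H$ fixes a vertex. By $9$-neighborliness this vertex is joined in~$K^H$ to all other orbits. So $(*)$ applies to every such~$H$.

For an involution~$t$, the plane $K^t$ has fewer than $27$ vertices, and hence degree $m<8$. By Lemma~\ref{lem_inv} we have $H^8(K^t;\F_2)\ne0$. Therefore $m=4$, so $t$ has $15$ orbits and three fixed vertices. A cyclic group of order $4$ or~$8$ acts freely on the $24$ vertices moved by its involution, with $6$ or~$3$ orbits. Its total number of orbits is divisible by~$3$, so it fixes the other three vertices. Now~\eqref{eq_orbits} gives $3m+3=3+24/|H|$.
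\end{proof}

\begin{propos}\label{propos_8}
No subgroup of~$G$ is isomorphic to $\rC_8$ or $\rC_2\times\rC_4$.
\end{propos}

\begin{proof}
Such a subgroup $H$ contains a subgroup $N$ of order~$2$ with $H/N\cong\rC_4$. Let $h$ generate~$H/N$. By Proposition~\ref{propos_2} the complexes
$$
L=K^N,\qquad F=L^{h^2},\qquad L^h=K^H
$$
are $\F_2$-planes of degrees $4$, $2$, and~$1$. By Lemma~\ref{lem_inv}, a generator $a$ of $H^4(L;\Z_{(2)})$ has non-zero restriction to~$F$, even modulo~$2$. But $H^4(F;\Z_{(2)})\cong\Z_{(2)}$ is the top cohomology group of~$F$, on which $h$ acts trivially by Lemma~\ref{lem_Lef}. Hence $h^*a=a$, and the same lemma gives $\chi(L^h)=3$. On the other hand, a plane of degree~$1$ has Euler characteristic~$1$.
\end{proof}

\subsection{Elements of odd prime orders}

\begin{propos}\label{propos_odd}
Let $g\in G$ have odd prime order~$p$. Either $g$ has cycle type~$3^9$ and $K^g$ is an $\F_3$-plane of degree~$2$, or $g$ has cycle type $11^2\,1^5$ or $13^2\,1^1$ and $K^g$ is disconnected.
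\end{propos}

\begin{proof}
Let $g$ have $s\ge1$ cycles of length~$p$. It has $27-(p-1)s\ge3$ orbits.

Suppose that $K^g$ is connected. By~$(*)$ it is a plane whose degree $m$ satisfies
$$
(p-1)s=3(8-m).
$$
In particular, $m$ is even and $2\le m<8$. Put $k=\min(s,m+1)$. By neighborliness some facet of~$K^g$ contains $k$ orbits of length~$p$. The union of the $2m+1$ orbits in this facet is a simplex of~$K$, so $2m+1+(p-1)k\le17$, that is,
$$
(p-1)k\le2(8-m).
$$
Thus $k<s$, and so $k=m+1$. The inequality now forces $m=2$ and $p\le5$. Since $(p-1)s=18$, we get $p=3$ and $s=9$.

Suppose that $K^g$ is disconnected. Then $p\ge11$ by $9$-neighborliness: for $p=3$ any two orbits are joined by an edge, and for $p=5$ or~$7$ there is a fixed vertex, which is joined to all other orbits. It remains to exclude $s=1$. The fixed vertices are pairwise joined, so in this case the long orbit~$\alpha$ is an isolated vertex of~$K^g$, and hence a facet of~$K$. An adjacent facet has the form $(\alpha\setminus\{v\})\cup\{u\}$ with $u$ fixed. Its images under the powers of~$g$, together with~$\alpha$, form the boundary of a $17$-simplex. This contradicts Proposition~\ref{propos_K}.
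\end{proof}

\begin{propos}\label{propos_6}
No subgroup of~$G$ is isomorphic to $\rC_{27}$, $\rC_3\times\rC_9$, or~$\rC_6$.
\end{propos}

\begin{proof}
Such a subgroup $H$ contains a subgroup $N$ of order~$3$ with $H/N$ cyclic. Let $h$ generate~$H/N$. The complex $L=K^N$ is an $\F_3$-plane of degree~$2$, so $\chi(L^h)\in\{1,3\}$ by Lemma~\ref{lem_Lef}.

If $|H|=27$, then $H$ acts freely by Proposition~\ref{propos_odd}, and hence transitively. So $L^h=K^H$ has no vertices and $\chi(L^h)=0$, a contradiction.

If $H\cong\rC_6$, the three vertices fixed by its involution form an $N$-orbit~$x$. No other $N$-orbit is invariant under the involution, since such an orbit would contain a fixed vertex. So $h$ fixes~$x$ and splits the other eight vertices of~$L$ into four pairs. As $\dim L=4$, a triangle of~$L^h$ would be a facet of~$L$ made of $x$ and two pairs. The second facet containing these two pairs would also be invariant, and its fifth vertex would be a second fixed vertex. Thus $L^h$ has no triangles. By complementarity it is the complete graph on five vertices, and $\chi(L^h)=-5$, again a contradiction.
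\end{proof}

\subsection{End of the proof}

Property~(b) has been proved. For~(c), let $g$ have order~$11$, long orbits $\alpha$ and~$\beta$, and set of fixed vertices~$X$. The vertices of~$X$ are pairwise joined and $K^g$ is disconnected. So one long orbit, say~$\alpha$, satisfies $\alpha\cup\{x\}\notin K$ for all $x\in X$. By complementarity $\beta\cup(X\setminus\{x\})\in K$. Hence no symmetry preserving~$X$ takes $\beta$ to~$\alpha$, which proves~(c).

Propositions~\ref{propos_2}--\ref{propos_6} give~(a) for elements of prime power order. Any other element has two commuting powers $g$ and~$h$ of prime orders $p<q$, each of which permutes the fixed vertices of the other. The case $(p,q)=(2,3)$ is excluded by Proposition~\ref{propos_6}. If $p=3$, then $g$ would act freely on a set of five elements or of one element. If $q=13$ and $p\in\{2,11\}$, then $h$ would fix all three or five fixed vertices of~$g$. If $(p,q)=(2,11)$, then by~(c) the involution~$g$ preserves a long orbit of~$h$, fixes a point of it, and therefore fixes all eleven. Each of these contradicts the cycle types already found, and (a) follows.\qed

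\section{Proof of Proposition~\ref{propos_group}}\label{section_group}

Properties (a)--(c) pass to subgroups. Applying~\eqref{eq_orbits} to the Sylow subgroups shows that $|G|$ divides $8\cdot27\cdot11\cdot13$. By~(a), non-identity elements of coprime orders never commute. We will often use two consequences of this. First, for distinct primes $p$ and~$q$, a $p$-subgroup acts freely by conjugation on the non-identity $q$-elements. Second, an involution~$t$ that normalizes an abelian $3$-subgroup inverts each element~$x$ of it, since $x\cdot txt$ commutes with~$t$.

\subsection{Groups of order prime to $3$}\label{subsection_prime_to_3}

\textsl{Case 1: $G$ is a $2$-group.} The trivial group is row~26. Otherwise, by (a) and~(b), $G$ is one of $\rC_2$, $\rC_4$, $\rC_2^2$, $\rC_2^3$, $\rD_4$, $\rQ_8$, and it fixes one or three points. If it fixes three, it acts freely on the rest, giving rows 16, 17, 19, 21, 23, and~25.

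Suppose that $G$ fixes just one point. Since $26\equiv2\pmod4$, there is an orbit of length~$2$. Its point stabilizer~$G_0$ fixes three points, and so acts freely on the other~$24$. Also $G_0\ne1$, since a group of order~$2$ fixes three points. An element $t\notin G_0$ has a cycle of length~$2$, so it is an involution by~(a). It fixes exactly two of the $24$ points, each with stabilizer~$\langle t\rangle$. Its centralizer permutes these two points and thus has order at most~$4$. This leaves $G=\rC_2^2$, and $G=\rD_4$ with $G_0=\rC_4$. In both groups the centralizer of~$t$ has order~$4$, so it exchanges the two points. Hence each of the two conjugacy classes in $G\setminus G_0$ accounts for exactly one orbit $G/\langle t\rangle$, and the remaining orbits are regular. These are rows 22 and~18.

\smallskip
\textsl{Case 2: $|G|$ is divisible by $p\in\{11,13\}$.} The only divisor of $8\cdot13$ congruent to~$1$ modulo~$11$ is~$1$, and the same is true for $8\cdot11$ modulo~$13$. So the Sylow subgroup~$\rC_p$ is normal. It is its own centralizer, whence $G/\rC_p$ embeds in~$\rC_{p-1}$. Thus $G$ is $\rC_{11}$, $\rD_{11}$, $\rC_{13}$, $\rD_{13}$, or $\rC_{13}\rtimes\rC_4$. It preserves both long orbits of~$\rC_p$: for $p=11$ by~(c), and for $p=13$ because each element outside~$\rC_{13}$ fixes three points. The point stabilizers in these orbits are the Sylow $2$-subgroups. An involution of~$\rD_{11}$ fixes one point in each long orbit, and hence exactly one of the other five points. We obtain rows 5, 7, 8, 11, and~13.

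\subsection{Groups of order divisible by $3$}

A Sylow $3$-subgroup~$P$ acts freely on the $27$ points. So all orbit lengths of~$G$ are divisible by~$|P|$, and therefore none is divisible by $11$ or~$13$. Choose an orbit~$\Omega$ of odd length. Then $|\Omega|=|P|$, and the stabilizer~$S$ of a point of~$\Omega$ has order $|G|/|P|$. In particular, $S$ is one of the groups found in Subsection~\ref{subsection_prime_to_3}.

\smallskip
\textsl{Case 3: $S=1$.} Then $G=P$ acts freely. The groups of order $3$, $9$, or~$27$ other than $\rC_{27}$ and $\rC_3\times\rC_9$ give rows 2, 3, 4, 14, 15, and~24.

\smallskip
\textsl{Case 4: $|S|$ is divisible by $p\in\{11,13\}$.} As $\rC_p$ is normal in~$S$, the number of Sylow $p$-subgroups of~$G$ divides~$|P|$. This number is not~$1$, since $P$ cannot act freely on the fixed point set of~$\rC_p$. Being congruent to~$1$ modulo~$p$, it equals~$27$, and $p=13$. So $|P|=27$ and $G$ is transitive.

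If $|S|$ were even, each point stabilizer would contain $13$ involutions, and $G$ would contain $27\cdot13/3=117$ of them. But $P$ permutes the involutions freely, and $27\nmid117$. Hence $|G|=351$. There are $27\cdot12$ elements of order~$13$, so $P$ consists of all the other elements and is normal. The group $\rC_{13}$ cannot act freely on $2$ or~$8$ elements. So $P$ has no proper non-trivial characteristic subgroup, and $P\cong\rC_3^3$. This is row~1.

\smallskip
\textsl{Case 5: $S\ne1$ is a $2$-group and $P$ is normal.} Let $t\in S$ be an involution. All elements of the coset~$Pt$ have even order, so the group $P\langle t\rangle$ has $(27+3|P|)/(2|P|)$ orbits. For $|P|=27$ this number is~$2$, which is absurd because $P$ is transitive. For $|P|=3$ we have $G=\rS_3$, since $S$ acts freely on $P\setminus\{1\}$. There are then six orbits of lengths $3$ or~$6$, which gives row~20.

For $|P|=9$ the number is~$3$, so $t$ preserves each $P$-orbit and fixes one point in it. The group $S$ acts faithfully on~$P$ and its involutions act by inversion. Hence $t$ is its only involution, and $S$ is $\rC_2$, $\rC_4$, or~$\rQ_8$. By~(a) an element of order~$4$ has the same fixed points as its square. So $S$ fixes the three fixed points of~$t$, and $G$ acts on three copies of~$G/S$. If $P\cong\rC_9$, then $|S|=2$ because $|\mathrm{Aut}(\rC_9)|=6$, and we get row~10. If $P\cong\rC_3^2$, we get rows 9 and~6 and the group~$\Gamma$.

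\smallskip
\textsl{Case 6: $S\ne1$ is a $2$-group and $P$ is not normal.} The number of Sylow $3$-subgroups divides~$8$, so it is~$4$. Each of them permutes the other three cyclically, so $G$ permutes them as $\rA_4$ or~$\rS_4$. Let $N$ be the kernel of this action. As $N$ normalizes~$P$, the group $N\cap P$ is the only Sylow $3$-subgroup of~$N$ and is normal in~$G$. The quotient $N/(N\cap P)$ has order at most~$2$. If it had order~$2$, it would be central in $G/(N\cap P)$, and $G$ would have an element of order divisible by~$6$. Therefore $N$ is a $3$-group of order at most~$9$, and $S$ contains~$\rC_2^2$. All three involutions of this subgroup invert the abelian group~$N$. Since one is the product of the other two, $N=1$.

Thus $G$ is $\rA_4$ or~$\rS_4$, and $|\Omega|=3$. An element of order~$4$ of~$\rS_4$ would act on~$\Omega$ as a transposition, contrary to~(a). The involutions of~$\rA_4$ fix $\Omega$ pointwise, so $\rA_4$ acts freely outside~$\Omega$. This is row~12.\qed

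\section{Absence of triangulations with symmetry group $\PSU(3,2)$}\label{section_PSU}

We prove Proposition~\ref{propos_PSU}. Assume that $K$ is invariant under $\Gamma=P\rtimes Q$, where $P=\rC_3^2$ and $Q=\rQ_8$. Denote the orbits of~$\Gamma$ by~$A_i$, $i\in\Z/3$. The group $P$ acts regularly on~$A_i$, while $Q$ fixes one vertex $u_i\in A_i$ and acts regularly on $B_i=A_i\setminus\{u_i\}$. Put $U=\{u_0,u_1,u_2\}$. In the next two lemmas $\{i,j,k\}=\{0,1,2\}$.

\begin{lem}\label{lem_facets1}
The set $\{u_k\}\cup B_i\cup B_j$ is a simplex of~$K$, and so is exactly one of the sets $A_i\cup B_j$ and $B_i\cup A_j$.
\end{lem}

\begin{proof}
By Proposition~\ref{propos_2} the complex $K^Q$ is a plane of degree~$1$, so it is $2$-neighborly. Hence $B_i\cup B_j$ is a $15$-simplex of~$K$. The two vertices that complete it to a facet form a $Q$-invariant pair, and thus lie in~$U$. If they were $u_i$ and~$u_j$, the $P$-images of these two facets would form the boundary of the $17$-simplex $A_i\cup A_j$, contrary to Proposition~\ref{propos_K}.
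\end{proof}

\begin{lem}\label{lem_facets2}
There are $v\in B_i$ and $w\in B_j$ with $U\cup(B_i\setminus\{v\})\cup(B_j\setminus\{w\})\in K$.
\end{lem}

\begin{proof}
Exchanging $i$ and~$j$ if necessary, assume that $A_i\cup B_j\in K$ and $B_i\cup A_j\notin K$. Take $z\in B_j$. The $16$-element set $B_i\cup(A_j\setminus\{z\})$ becomes a $P$-image of the facet $A_i\cup B_j$ when $u_i$ is added. The second vertex that completes it to a facet is not~$z$, so it lies in~$A_k$. Moving this vertex to~$u_k$ by an element $x\in P$, we obtain a facet
$$
\tau=\{u_k\}\cup(A_i\setminus\{v\})\cup(A_j\setminus\{w\}),\qquad v=xu_i,\quad w=xz.
$$
We must show that $v\ne u_i$ and $w\ne u_j$. These cannot both fail, since $v=u_i$ implies $x=1$. If just one fails, then $\tau$ contains $\{u_j,u_k\}\cup B_i$ or $\{u_i,u_k\}\cup B_j$. The complements of these two sets are simplices by Lemma~\ref{lem_facets1}, which contradicts complementarity.
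\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{propos_PSU}]
By Lemma~\ref{lem_facets2} there are facets
$$
\tau_i=U\cup(B_i\setminus\{v_i\})\cup(B_{i+1}\setminus\{w_{i+1}\}),\qquad i\in\Z/3,
$$
with $v_i,w_i\in B_i$. Replacing first $\tau_1$ and then~$\tau_2$ by suitable $Q$-images, we arrange that $v_1=w_1$ and $v_2=w_2$. Write $w_0=cv_0$ with $c\in Q$, and choose a subgroup $H\subset Q$ of order~$4$ that contains~$c$. Each $B_i$ splits into two $H$-orbits. One of them, $\gamma_i$, contains both $v_i$ and~$w_i$; call the other~$\beta_i$.

Then $U\cup\beta_i\cup\beta_{i+1}\subset\tau_i$ for all~$i$. So the link of the triangle~$U$ in~$K^H$ contains the cycle $\beta_0\beta_1\beta_2$. Applying an element of $Q\setminus H$, we see that it also contains the disjoint cycle $\gamma_0\gamma_1\gamma_2$. But $K^H$ is an $\F_2$-homology $4$-manifold by Proposition~\ref{propos_2}, so this link is a graph with the homology of a single circle. This contradiction proves Proposition~\ref{propos_PSU}, and with it Theorem~\ref{thm_main}.
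\end{proof}

\end{document}
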